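\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\vec F}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{\boldsymbol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Dilated Deuber sets and linear--quadratic equations]{Dilated polynomial Deuber sets and Rado's criterion for linear--quadratic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

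\begin{abstract}
Prendiville determined which equations $a_1x_1^2+\dots+a_px_p^2=b_1w_1+\dots+b_qw_q$ are partition regular over $\N$, apart from the family $a(x_1^2-x_2^2)=bz^2+cw$, all of whose members he conjectured to be partition regular.
We prove this conjecture, which completes the classification.
We also extend the classification to non-diagonal quadratic forms and to systems, under a nonsingularity condition.

These results come from a strengthening of the polynomial Deuber theorem of Bergelson, Johnson and Moreira in $\N$.
Every finite coloring admits a monochromatic set $D\cup yD$, where $D$ is a polynomial Deuber set of prescribed shape whose defining polynomials may involve the dilation factor $y$.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is to prove a conjecture of Prendiville \cite{Prendiville}, and with it to complete the extension of Rado's theorem to equations in which a diagonal quadratic form equals a linear form.
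We first recall the results from which the problem and the method descend.

Call a system of polynomial equations \textbf{partition regular} if, for every finite partition of $\N=\{1,2,\dots\}$, some cell contains infinitely many solutions.
For one linear equation there is a simple test.

\begin{theorem}[Rado \cite{Rado}]
Let $b_1,\dots,b_q$ be nonzero integers.
The equation $b_1w_1+\dots+b_qw_q=0$ is partition regular if and only if $\sum_{j\in J}b_j=0$ for some nonempty set $J$.
\end{theorem}

Deuber \cite{Deuber} showed that all partition regular homogeneous linear systems can be solved inside certain triangular configurations, the $(m,p,c)$-sets, and that these configurations are themselves partition regular.
Bergelson, Johnson and Moreira discovered that the linear forms in Deuber's configurations can be replaced by polynomials.
In dimension one, their theorem includes the following statement.

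\begin{theorem}[\cite{BJM}]\label{thm_bjm}
For $j=1,\dots,m$ let $F_j$ be a finite set of integer polynomials in $j$ variables which vanish at the origin.
For every finite coloring of $\Z$ there are nonzero integers $s_0,\dots,s_m$ such that
$$\{s_0\}\cup\{s_j+f(s_0,\dots,s_{j-1}):1\le j\le m,\ f\in F_j\}$$
is monochromatic.
\end{theorem}

The elements with a given $j$ form the $j$-th \textbf{line} of this \textbf{polynomial Deuber set}.
The strength of the theorem is that a line can absorb any polynomial in the earlier generators.
For instance, $x_1-x_2=z^2$ is solved by $z=s_0$, $x_2=s_1$, $x_1=s_1+s_0^2$.
The same device works whenever some linear terms of an equation have coefficients adding up to zero and the other variables enter through a polynomial without constant term.

Now consider, for $p,q\geq1$ and nonzero integers $a_i,b_j$, the equation
\begin{equation}\label{eq_lq}
a_1x_1^2+\dots+a_px_p^2=b_1w_1+\dots+b_qw_q.
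\end{equation}
Di Nasso and Luperi Baglini \cite[Theorem 3.10]{DNLB} showed that it can be partition regular only if some of the $a_i$, or some of the $b_j$, add up to zero.
Moreira \cite{Moreira} proved partition regularity when $q=1$ and all the $a_i$ add up to zero.
Combining the circle method with Moreira's argument, Prendiville \cite[Theorem 1.10]{Prendiville} proved that the necessary condition is sufficient for every equation \eqref{eq_lq} outside one family, for which he proposed the following.

\begin{conjecture}[{\cite[Conjecture 1.11]{Prendiville}}]\label{conj}
For all nonzero integers $a,b,c$, the equation
\begin{equation}\label{eq_prendiville}
a(x_1^2-x_2^2)=bz^2+cw
\end{equation}
is partition regular.
\end{conjecture}

Equation \eqref{eq_prendiville} has too few variables for Prendiville's analytic method.
The conjecture is listed in \cite{FJM} among the open problems of the subject, next to those on Pythagorean triples and on the pattern $\{x,y,x+y,xy\}$.
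Prendiville showed that partition regularity of the latter pattern implies the case $a=b=c=1$ \cite[Theorem 1.13]{Prendiville}.
That case therefore follows from the proof of Hindman's conjecture in the recent preprint \cite{OpenAI}.
The two problems are linked by the identity $(x+y)^2-x^2=y^2+2xy$, which is specific to $a=\pm b$.
We treat all coefficients, by an argument that is independent of \cite{OpenAI}.

\begin{theorem}\label{thm_prendiville}
Conjecture \ref{conj} is true.
Moreover, for every finite partition of $\N$, one cell contains a Zariski dense set of solutions of \eqref{eq_prendiville}, and in particular solutions in four distinct integers.
\end{theorem}

\begin{corollary}\label{cor_criterion}
Equation \eqref{eq_lq} is partition regular if and only if $\sum_{i\in I}a_i=0$ for some nonempty $I$, or $\sum_{j\in J}b_j=0$ for some nonempty $J$.
\end{corollary}

To prove these results we enlarge polynomial Deuber sets so that they can absorb terms across a product.
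The next theorem is a special case of Theorem \ref{thm_main}.

\begin{theorem}\label{thm_intro}
For $j=0,\dots,m$ let $F_j\subset\Q[y,s_0,\dots,s_{j-1}]$ be a finite set of polynomials which vanish at the origin.
For every finite coloring of $\N$ there are $y,s_0,\dots,s_m\in\N$ such that, with
$$D=\big\{s_j+f(y,s_0,\dots,s_{j-1}):0\le j\le m,\ f\in F_j\cup\{0\}\big\},$$
the set $D\cup yD$ is a monochromatic subset of $\N$.
The point $(y,s_0,\dots,s_m)$ can be chosen outside the zero set of any given nonzero polynomial.
\end{theorem}

Conjecture \ref{conj} follows at once.
Take $m=1$, $F_0=\varnothing$ and $F_1=\{\pm\frac{c}{4a}y,\,-\frac bc ys_0^2\}$.
Then the four numbers
\begin{equation}\label{eq_param}
x_1=s_1+\frac{c}{4a}y,\qquad x_2=s_1-\frac{c}{4a}y,\qquad z=ys_0,\qquad w=y\Big(s_1-\frac bc\,ys_0^2\Big)
\end{equation}
lie in $D\cup yD$, and both sides of \eqref{eq_prendiville} equal $cys_1$.

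Theorem \ref{thm_intro} contains Theorem \ref{thm_bjm}.
Its case $m=0$ contains Moreira's theorem \cite{Moreira} on the configurations $\{xy\}\cup\{x+f(y):f\in F\}$.
For other work on these configurations, see \cite{RT} for a density version and \cite{Ghosh} for sets that are multiplicatively both syndetic and central.
What \eqref{eq_param} requires beyond Moreira's theorem is that the product be shifted by a polynomial in a further element of the same color.
Unlike \cite{OpenAI}, we say nothing about the color of $y$.
On the other hand, \cite{OpenAI} concerns subset sums and subset products only, so neither theorem contains the other.

The term absorbed in \eqref{eq_param} need not be a square.

\begin{corollary}\label{cor_perturb}
Let $a_1,\dots,a_p,c$ be nonzero integers with $a_1+\dots+a_p=0$, and let $R$ be an integer polynomial with $R(\bs0)=0$.
Then
$$a_1x_1^2+\dots+a_px_p^2+R(z_1,\dots,z_n)=cw$$
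is partition regular.
\end{corollary}

For example, $x_1^2-x_2^2=z^d+w$ is partition regular for every $d\in\N$.
Since the whole of $yD$ is monochromatic, we can also solve several equations simultaneously.

\begin{corollary}\label{cor_systems}
Let $A$ and $B$ be integer matrices of sizes $k\times p$ and $k\times q$, where $q\geq k$.
Suppose that, in each of the two matrices, any $k$ or fewer columns are linearly independent.
Then the system
$$A\,(x_1^2,\dots,x_p^2)^{T}=B\,(w_1,\dots,w_q)^{T}$$
is partition regular if and only if some nonempty set of columns of $A$, or some nonempty set of columns of $B$, has sum zero.
\end{corollary}

Corollary \ref{cor_criterion} is the case $k=1$.
In contrast with Chapman's criterion for systems of diagonal equations of a single degree \cite{Chapman}, the number of variables need not be large.
Theorem \ref{thm_criterion} below also covers non-diagonal forms.

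The proof of Theorem \ref{thm_intro} follows the scheme of \cite{Deuber} and \cite[Section 5]{BJM}.
One starts from a much larger triangular configuration, makes its lines monochromatic one at a time, and finally selects lines of equal color.
Here the scheme is applied to polynomial lines and their dilates.
Two further ingredients are borrowed.
Finding two dilates of the same color by the pigeonhole principle goes back to Moreira \cite{Moreira}.
From Alweiss \cite{Alweiss1,Alweiss2} we take the use of formal polynomials, and the idea of compensating a rescaling of one variable by an inverse rescaling of another, so that a chosen product stays fixed.

Section \ref{sec_prelim} fixes terminology and states the one theorem that our proofs quote.
Section \ref{sec_statements} contains the general forms of our results.
The induction on lines is carried out in Section \ref{sec_lines}, and Theorem \ref{thm_main} is deduced from it in Section \ref{sec_proof}.
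Section \ref{sec_equations} is devoted to equations.

\section{Preliminaries}\label{sec_prelim}

We write $[n]=\{1,\dots,n\}$.
The vector with entries $1$ on a set $I$ and $0$ elsewhere is denoted by $\one_I$, and the vector with all entries $1$ by $\one$.
Polynomials have rational coefficients unless stated otherwise.

\subsection{Zariski dense sets}
Let $Z\subset V\subset\Q^n$.
We call $Z$ \textbf{Zariski dense in $V$} if every polynomial that vanishes on $Z$ vanishes on $V$.
We will use two immediate consequences of the definition.
Suppose that $Z$ is Zariski dense in $\Q^d$.
Then a nonconstant polynomial takes infinitely many values on $Z$.
Also, if $\phi:\Q^d\to V$ is a polynomial map whose image is Zariski dense in $V$, then $\phi(Z)$ is Zariski dense in $V$.

\subsection{Multiplicatively syndetic sets}
A set $A\subset\N$ is \textbf{multiplicatively syndetic} if there is a finite set $E\subset\N$ such that, for each $n\in\N$, one has $hn\in A$ for some $h\in E$.
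The basic example is $A=\N$.

\subsection{The polynomial van der Waerden theorem}

\begin{theorem}[Bergelson--Leibman \cite{BL}]\label{thm_pvdw}
Let $G$ be a finitely generated free abelian group.
Let $\mathcal P$ be a finite set of maps $\Z\to G$ of the form $\beta\mapsto\beta g_1+\beta^2g_2+\dots+\beta^dg_d$, with $g_1,\dots,g_d\in G$.
For every finite coloring of $G$ there are $g\in G$ and $\beta\in\N$ such that $\{g+P(\beta):P\in\mathcal P\}$ is monochromatic.
\end{theorem}

\section{Precise formulations of the results}\label{sec_statements}

\begin{definition}\leavevmode
\begin{enumerate}
\item A \textbf{shape} is a tuple $\F=(F_0,\dots,F_m)$, $m\geq0$, where each $F_j$ is a finite, possibly empty, set of polynomials in $y,s_0,\dots,s_{j-1}$ with zero constant term.
\item If $y$ and the entries of $\bs s=(s_0,\dots,s_m)$ belong to a commutative $\Q$-algebra, put
\begin{align*}
D(\F;y,\bs s)&=\big\{s_j+f(y,s_0,\dots,s_{j-1}):0\le j\le m,\ f\in F_j\cup\{0\}\big\},\\
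D^*(\F;y,\bs s)&=D(\F;y,\bs s)\cup yD(\F;y,\bs s).
\end{align*}
\item A set $C\subset\N$ is \textbf{dilation-rich} if, for every shape $\F=(F_0,\dots,F_m)$, the points $(y,\bs s)\in\N^{m+2}$ with $D^*(\F;y,\bs s)\subset C$ are Zariski dense in $\Q^{m+2}$.
\end{enumerate}
\end{definition}

Our main combinatorial result is proved in Section \ref{sec_proof}.

\begin{theorem}\label{thm_main}
In every finite partition of a multiplicatively syndetic subset of $\N$, one of the cells is dilation-rich.
\end{theorem}

Nonzero constant terms cannot be allowed, as coloring by parity shows.
Nor can the dilate $y^2D$ be added.

\begin{example}
There is a finite coloring of $\N$ with no monochromatic set $\{s,s+y,s-y,ys,y^2s\}$.
Let $v$ be the $3$-adic valuation, and color $n$ first by its last nonzero ternary digit.
If $s$, $s+y$ and $s-y$ have the same color, then $v(y)>v(s)$, and hence $3/2<v(y^2s)/v(ys)\le2$.
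So $ys$ and $y^2s$ are separated once each multiple $n$ of $3$ is also colored by $\lfloor\log_{3/2}v(n)\rfloor$ modulo $3$.
\end{example}

We turn to equations.
Let $k,p,q\geq1$ and $n\geq0$, and consider a system of $k$ equations
\begin{equation}\label{eq_system}
\bs Q(\bs x)+\bs R(\bs z)=B\bs w
\end{equation}
in the unknowns $\bs x=(x_1,\dots,x_p)$, $\bs z=(z_1,\dots,z_n)$ and $\bs w=(w_1,\dots,w_q)$.
Here $\bs Q$ is a $k$-tuple of quadratic forms, $\bs R$ is a $k$-tuple of polynomials with $\bs R(\bs0)=\bs0$, and $B$ is a rational $k\times q$ matrix of rank $k$.
When $n=0$ the term $\bs R$ is absent.

\begin{definition}\leavevmode
\begin{enumerate}
\item A \textbf{quadratic block} of \eqref{eq_system} is a nonempty set $I\subset[p]$ with $\bs Q(\one_I)=\bs0$.
It is \textbf{nonsingular} if the vectors $\frac{\partial\bs Q}{\partial x_i}(\one_I)$, $i\in I$, span $\Q^k$.
\item A \textbf{linear block} is a nonempty set $J\subset[q]$ with $B\one_J=\bs0$.
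It is \textbf{nonsingular} if the columns of $B$ indexed by $J$ span $\Q^k$.
\end{enumerate}
\end{definition}

The next two theorems are proved in Section \ref{sec_equations}.

\begin{theorem}\label{thm_sufficient}
Suppose that \eqref{eq_system} has a nonsingular block of either kind.
Then every dilation-rich set contains infinitely many solutions.
If $k=1$, these solutions are Zariski dense in the set of all rational solutions.
\end{theorem}

By Theorem \ref{thm_main}, a single cell of any finite partition of $\N$ therefore contains solutions of all these systems.

\begin{theorem}\label{thm_criterion}
Suppose that every block of the system $\bs Q(\bs x)=B\bs w$ is nonsingular.
Then the system is partition regular if and only if it has a block.
\end{theorem}

For $k=1$, the hypothesis of Theorem \ref{thm_criterion} holds whenever the entries of $B$ and the principal minors of the symmetric matrix of $\bs Q$ are all nonzero.

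\begin{proof}[Proof of the results in the introduction]
Theorem \ref{thm_intro} is immediate from Theorem \ref{thm_main}.

In Corollary \ref{cor_perturb}, the set $I=[p]$ is a nonsingular quadratic block, because the relevant derivatives are $2a_i\neq0$.
So Theorems \ref{thm_main} and \ref{thm_sufficient} apply.
Equation \eqref{eq_prendiville} is of this form, with $R(z)=-bz^2$.
Its rational solutions are the graph of a polynomial of degree two in $x_1,x_2,z$.
Thus the product of the six differences of the four unknowns does not vanish on all of them.
This proves Theorem \ref{thm_prendiville}.

In Corollary \ref{cor_systems}, the matrix $B$ has rank $k$.
A block is a nonempty set of columns of $A$ or of $B$ with sum zero.
Such a set is linearly dependent, so it has more than $k$ elements and spans $\Q^k$.
For $i\in I$, the vector $\frac{\partial\bs Q}{\partial x_i}(\one_I)$ is twice the $i$-th column of $A$.
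Hence all blocks are nonsingular, and Theorem \ref{thm_criterion} applies.
Taking $k=1$ gives Corollary \ref{cor_criterion}.
\end{proof}

\section{Substitutions and monochromatic lines}\label{sec_lines}

In this section we color polynomials instead of numbers.
Fix $M\geq0$ and work in the ring $\Q[T,S_0,\dots,S_M]$.
For $0\le j\le M$, let $\mm_j$ be the space of polynomials in $T,S_0,\dots,S_{j-1}$ with zero constant term.

\begin{definition}
For $0\le j\le M$ and an integer $e\geq0$, put
$$\LL_{j,e}=\big\{\mu T^e(S_j+f):\mu\in\Q_{>0},\ f\in\mm_j\big\},\qquad \LL=\bigcup_{j,e}\LL_{j,e}.$$
The \textbf{head} of $\mu T^e(S_j+f)$ is the term $\mu T^eS_j$.
\end{definition}

The head of an element of $\LL$ is its only term containing the variable $S_j$ of highest index.
So heads are well defined, and the sets $\LL_{j,e}$ are pairwise disjoint.
The elements with a given head play the role of a line.

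\begin{definition}
A \textbf{substitution} is a $\Q$-algebra endomorphism $\sigma$ of $\Q[T,S_0,\dots,S_M]$ such that $\sigma(T)\in\Q_{>0}\,T$ and $\sigma(S_j)\in\LL_{j,0}$ for all $j$.
\end{definition}

\begin{lemma}\label{lem_basic}
A substitution maps each $\LL_{j,e}$ into itself, and sends elements with equal heads to elements with equal heads.
A composition of substitutions is a substitution.
\end{lemma}

\begin{proof}
Write $\sigma(T)=\beta T$ and $\sigma(S_j)=\mu_j(S_j+f_j)$.
The polynomials $\sigma(T),\sigma(S_0),\dots,\sigma(S_{j-1})$ lie in $\mm_j$, so $\sigma(\mm_j)\subset\mm_j$.
The first two assertions now follow from
$$\sigma\big(\mu T^e(S_j+f)\big)=\mu\beta^e\mu_j\,T^e\big(S_j+f_j+\mu_j^{-1}\sigma(f)\big).$$
The last follows from the first, with $e=0$.
\end{proof}

\begin{definition}
Let $\chi$ be a coloring of $\LL$ and let $W\subset\LL$.
A substitution $\sigma$ \textbf{aligns $W$ for $\chi$} if $\chi(\sigma(u))=\chi(\sigma(u'))$ whenever $u,u'\in W$ have the same head.
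\end{definition}

We first treat a single pair $(j,e)$.
The difficulty is that the polynomial van der Waerden theorem forces us to rescale $T$, and this changes the factor $T^e$ in front of the line.
The rescaling of $S_j$ in the following proof undoes that change.

\begin{lemma}\label{lem_oneline}
Let $W\subset\LL_{j,e}$ be finite.
For every finite coloring $\chi$ of $\LL$, some substitution aligns $W$ for $\chi$.
\end{lemma}

\begin{proof}
Choose finite sets $U\subset\Q_{>0}$ and $F\subset\mm_j$ with
$$W\subset\{\mu T^e(S_j+f):\mu\in U,\ f\in F\}.$$
Write each $f\in F$ as $\sum_{d\geq1}f_d$, with $f_d$ homogeneous of degree $d$.
Let $G\subset\mm_j$ be the additive group generated by all the $f_d$.
It is finitely generated and torsion-free, hence free.
Give $g\in G$ the color
$$\Big(\chi\big(\mu T^e(S_j+g)\big)\Big)_{\mu\in U},$$
and put $P_f(\beta)=\sum_{d\geq1}\beta^{e+d}f_d$.
By Theorem \ref{thm_pvdw} there are $g\in G$ and $\beta\in\N$ such that the color of $g+P_f(\beta)$ is the same for all $f\in F$.

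Define a substitution by
$$\sigma(T)=\beta T,\qquad \sigma(S_j)=\beta^{-e}(S_j+g),\qquad \sigma(S_i)=\beta S_i\quad(i\neq j).$$
No $f\in F$ involves $S_j$, so $\sigma(f)=\sum_d\beta^df_d$.
Therefore
$$\sigma\big(\mu T^e(S_j+f)\big)=\mu T^e\big(S_j+g+P_f(\beta)\big).$$
For each $\mu\in U$, the $\chi$-color of the right-hand side does not depend on $f\in F$.
\end{proof}

\begin{proposition}\label{prop_align}
Let $W\subset\LL$ be finite and let $r\in\N$.
There is a finite set $\Sigma$ of substitutions such that, for every coloring $\chi:\LL\to[r]$, some $\sigma\in\Sigma$ aligns $W$ for $\chi$.
\end{proposition}

\begin{proof}
For a fixed $\sigma$, the colorings for which $\sigma$ aligns $W$ form an open subset of the compact space $[r]^{\LL}$.
So it suffices to find an aligning substitution for each single coloring $\chi$.

We use induction on the number of pairs $(j,e)$ for which $W$ meets $\LL_{j,e}$.
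If there are none, the identity will do.
Otherwise choose such a pair, and put $W_1=W\cap\LL_{j,e}$ and $W_2=W\setminus W_1$.
The induction hypothesis provides a finite set $\Sigma_2$ of substitutions for $W_2$ and $r$.
By Lemma \ref{lem_basic},
$$W_1'=\bigcup_{\tau\in\Sigma_2}\tau(W_1)$$
is a finite subset of $\LL_{j,e}$.
By Lemma \ref{lem_oneline}, some substitution $\sigma$ aligns $W_1'$ for $\chi$.
Since $\chi\circ\sigma$ is again an $r$-coloring of $\LL$, some $\tau\in\Sigma_2$ aligns $W_2$ for $\chi\circ\sigma$.

We claim that $\sigma\circ\tau$ aligns $W$ for $\chi$.
Let $u,u'\in W$ have the same head.
Then they lie both in $W_1$ or both in $W_2$.
In the second case, $\chi(\sigma(\tau(u)))=\chi(\sigma(\tau(u')))$ by the choice of $\tau$.
In the first case, $\tau(u)$ and $\tau(u')$ are elements of $W_1'$ with the same head, and the same equality holds by the choice of $\sigma$.
\end{proof}

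\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

We begin with one shape and a coloring of all of $\N$.

\begin{proposition}\label{prop_oneshape}
Let $\F=(F_0,\dots,F_m)$ be a shape, and let $\Psi$ be a nonzero polynomial in $m+2$ variables.
For every coloring $\kappa:\N\to[r]$ there is $(y,\bs s)\in\N^{m+2}$ such that $\Psi(y,\bs s)\neq0$ and $D^*(\F;y,\bs s)$ is a monochromatic subset of $\N$.
\end{proposition}

\begin{proof}
Put $M=mr\binom{r+1}{2}$ and $\mathcal E=\{1,3,9,\dots,3^r\}$.
By a \textbf{selection} we mean a tuple $\omega=(e,e';j_0,\dots,j_m)$ with $e<e'$ in $\mathcal E$ and $0\le j_0<\dots<j_m\le M$.
For such a tuple put
$$Y_\omega=T^{e'-e},\qquad X_{\omega,i}=T^eS_{j_i}\quad(0\le i\le m),\qquad \bs X_\omega=(X_{\omega,0},\dots,X_{\omega,m}).$$

\smallskip
\noindent\textit{Step 1: the formal configurations lie in $\LL$.}
Let $f\in F_i\cup\{0\}$.
We claim that
$$f(Y_\omega,X_{\omega,0},\dots,X_{\omega,i-1})=T^eg\qquad\text{for some }g\in\mm_{j_i}.$$
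A monomial containing some $X_{\omega,l}$ is divisible by $T^e$, and the quotient still contains $S_{j_l}$, where $j_l<j_i$.
Any other monomial of $f$ gives a positive power of $Y_\omega$.
As $e'-e\geq2e>e$, this is $T^e$ times a positive power of $T$.
The claim follows.

Consequently, the two elements of $D^*(\F;Y_\omega,\bs X_\omega)$ that correspond to $f$ are
\begin{equation}\label{eq_heads}
T^e(S_{j_i}+g)\qquad\text{and}\qquad T^{e'}(S_{j_i}+g).
\end{equation}
Let $W\subset\LL$ consist of the sets $D^*(\F;Y_\omega,\bs X_\omega)$ for all selections $\omega$, together with the monomials $T^eS_j$ for $e\in\mathcal E$ and $0\le j\le M$.
Let $\Sigma$ be the finite set of substitutions that Proposition \ref{prop_align} gives for $W$ and $r$.

\smallskip
\noindent\textit{Step 2: specializing the variables.}
Let $H$ be the finite set of all polynomials $\sigma(u)$ and $\sigma(Y_\omega)$, where $\sigma\in\Sigma$, $u\in W$ and $\omega$ is a selection.
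Put
$$\Pi=\prod_{\sigma\in\Sigma}\prod_\omega\Psi\big(\sigma(Y_\omega),\sigma(X_{\omega,0}),\dots,\sigma(X_{\omega,m})\big).$$
In each list $\sigma(Y_\omega),\sigma(X_{\omega,0}),\dots,\sigma(X_{\omega,m})$, every entry involves a variable that is absent from the preceding entries.
So the entries are algebraically independent, and $\Pi\neq0$.

Let $N$ be a common denominator for the coefficients of the polynomials in $H$.
These polynomials have zero constant term, so they take integer values when all the variables are multiples of $N$.
Now assign positive multiples of $N$ to $T,S_0,\dots,S_M$, in this order.
At each stage, all but finitely many choices leave $\Pi$ a nonzero polynomial in the remaining variables.
The polynomials $\sigma(Y_\omega)$ are positive as soon as $T$ is.
When $S_j$ is assigned, every sufficiently large choice makes the elements of $H$ of the form $\mu T^e(S_j+f)$ positive.
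We thus obtain a point $\bs t\in\N^{M+2}$ with
$$\Pi(\bs t)\neq0\qquad\text{and}\qquad u(\bs t)\in\N\quad\text{for all }u\in H.$$

\smallskip
\noindent\textit{Step 3: selecting lines of one color.}
Define $\chi:\LL\to[r]$ by $\chi(u)=\kappa(u(\bs t))$ if $u(\bs t)\in\N$, and by $\chi(u)=1$ otherwise.
Choose $\sigma\in\Sigma$ that aligns $W$ for $\chi$.

Since $|\mathcal E|=r+1$, for each $j\in\{0,\dots,M\}$ there are $e<e'$ in $\mathcal E$ and $c\in[r]$ with
$$\chi\big(\sigma(T^eS_j)\big)=\chi\big(\sigma(T^{e'}S_j)\big)=c.$$
There are $r\binom{r+1}2$ possible triples $(e,e',c)$, and $M+1>mr\binom{r+1}2$.
So one triple occurs for $m+1$ indices $j_0<\dots<j_m$.
Let $\omega=(e,e';j_0,\dots,j_m)$.
By \eqref{eq_heads}, each $u\in D^*(\F;Y_\omega,\bs X_\omega)$ has head $T^eS_{j_i}$ or $T^{e'}S_{j_i}$ for some $i$.
These heads belong to $W$, and $\sigma$ aligns $W$.
Hence $\chi(\sigma(u))=c$ for all such $u$.

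Put $y=\sigma(Y_\omega)(\bs t)$ and $s_i=\sigma(X_{\omega,i})(\bs t)$.
These are positive integers, and $\Psi(y,\bs s)\neq0$ because $\Pi(\bs t)\ne0$.
The map $u\mapsto\sigma(u)(\bs t)$ is a homomorphism of $\Q$-algebras, so it carries $D^*(\F;Y_\omega,\bs X_\omega)$ onto $D^*(\F;y,\bs s)$.
By Step 2 the latter set lies in $\N$, and all its elements have $\kappa$-color $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $A=C_1\cup\dots\cup C_r$ be multiplicatively syndetic, with finite set of multipliers $E$, and suppose that no cell is dilation-rich.
For each $i$ there are then a shape $\F^{(i)}$ and a nonzero polynomial $\Psi_i$ such that $\Psi_i(y,\bs s)=0$ whenever $y$ and $\bs s$ have entries in $\N$ and $D^*(\F^{(i)};y,\bs s)\subset C_i$.
Appending empty sets to the shapes, we may assume that they all have length $m+1$.
Define a shape $\F$ and a nonzero polynomial $\Psi$ by
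\begin{align*}
F_j&=\big\{h^{-1}f(y,hs_0,\dots,hs_{j-1}):h\in E,\ i\in[r],\ f\in F_j^{(i)}\big\},\\
\Psi(y,\bs s)&=\prod_{h\in E}\prod_{i=1}^r\Psi_i(y,h\bs s).
\end{align*}
Color each $n\in\N$ by a pair $(h,i)\in E\times[r]$ with $hn\in C_i$.
Proposition \ref{prop_oneshape} gives $(y,\bs s)\in\N^{m+2}$ such that $\Psi(y,\bs s)\neq0$ and $D^*(\F;y,\bs s)$ has a single color $(h,i)$.
Then
$$D^*(\F^{(i)};y,h\bs s)\subset h\,D^*(\F;y,\bs s)\subset C_i,$$
while $\Psi_i(y,h\bs s)\neq0$.
This contradicts the choice of $\Psi_i$.
\end{proof}

\section{Applications to equations and systems}\label{sec_equations}

We solve \eqref{eq_system} by a polynomial parametrization whose coordinates all lie in $D^*(\F;y,\bs s)$ for a suitable shape.
For a linear block this is the usual way of applying Theorem \ref{thm_bjm}.
For a quadratic block we first shift the variables of the block, as in \cite{Moreira}, which turns the quadratic part into a product.
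The dilated lines then absorb everything else.

\begin{proof}[Proof of Theorem \ref{thm_sufficient}]
Let $C$ be dilation-rich.

\smallskip
\noindent\textit{A nonsingular linear block $J$.}
Let $B_J$ be the submatrix of $B$ with columns in $J$, and let $\bs\zeta$ list all unknowns other than $\bs w_J=(w_j)_{j\in J}$.
The system takes the form $B_J\bs w_J=\bs\rho(\bs\zeta)$, where $\bs\rho$ is a polynomial map with $\bs\rho(\bs0)=\bs0$.
Choose a rational right inverse $B_J^+$ of $B_J$ and a basis $\bs e_1,\dots,\bs e_d$ of $\ker B_J$.
Name the generators $\bs s=(\bs a,\bs b,x)$, where $\bs a$ has as many entries as $\bs\zeta$, $\bs b=(b_1,\dots,b_d)$ and $x=s_m$.
Since $B_J\one=\bs0$, the formulas
$$\bs\zeta=\bs a,\qquad \bs w_J=x\one+B_J^+\bs\rho(\bs a)+\sum_{l=1}^db_l\bs e_l$$
define a polynomial map from $\Q^{m+2}$ onto the set of rational solutions.

Let $F_m$ consist of the coordinates of $\bs w_J-x\one$, and let $F_j=\varnothing$ for $j<m$.
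Then every coordinate of the solution lies in $D(\F;y,\bs s)$.
So the solutions in $C$ are Zariski dense in the set of rational solutions.
There are infinitely many of them, because the coordinates of $\bs w_J$ are nonconstant polynomials.

\smallskip
\noindent\textit{A nonsingular quadratic block $I$.}
Choose $k$ linearly independent columns of $B$, and let $\bs w'$ be the corresponding unknowns.
Put $\bs\xi=(x_i)_{i\in I}$, and let $\bs\zeta$ list all unknowns other than $\bs w'$ and $\bs\xi$.
Solving for $\bs w'$ puts the system in the form
\begin{equation}\label{eq_normal}
\bs w'=\bs\Phi(\bs\xi,\bs\zeta):=\bs P(\bs\xi)+\sum_{i\in I}\xi_i\,\bs\rho_i(\bs\zeta)+\bs\rho_0(\bs\zeta).
\end{equation}
Here $\bs P$ is a $k$-tuple of quadratic forms, and $\bs\rho_0$ and the $\bs\rho_i$ are polynomial maps vanishing at the origin.
Our hypothesis says that $\bs P(\one)=\bs0$ and that the Jacobian matrix $\Lambda$ of $\bs P$ at $\one$ has rank $k$.
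With $\bs\rho=\sum_{i\in I}\bs\rho_i$, expanding gives
\begin{equation}\label{eq_expand}
\bs\Phi(x\one+\bs u,\bs\zeta)=x\big(\Lambda\bs u+\bs\rho(\bs\zeta)\big)+\bs\Phi(\bs u,\bs\zeta).
\end{equation}

Choose a rational right inverse $\Lambda^+$ of $\Lambda$ and a basis $\bs e_1,\dots,\bs e_d$ of $\ker\Lambda$, and name the generators $\bs s=(\bs a,\bs b,x)$ as before.
Define
\begin{align*}
\bs v&=\Lambda^+\big(\one-y^{-1}\bs\rho(y\bs a)\big)+\sum_{l=1}^db_l\bs e_l,\\
\bs g&=y\bs P(\bs v)+\sum_{i\in I}v_i\,\bs\rho_i(y\bs a)+y^{-1}\bs\rho_0(y\bs a).
\end{align*}
Since $\bs\rho$ and $\bs\rho_0$ vanish at the origin, the coordinates of $\bs v$ and $\bs g$ are polynomials in $y,\bs a,\bs b$.
Those of $\bs g$ have zero constant term: the first summand is a multiple of $y$, and every monomial in the other two contains an entry of $\bs a$.
By construction,
$$\Lambda(y\bs v)+\bs\rho(y\bs a)=y\one\qquad\text{and}\qquad\bs\Phi(y\bs v,y\bs a)=y\bs g.$$
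It follows from \eqref{eq_expand} that
\begin{equation}\label{eq_solution}
\bs\xi=x\one+y\bs v,\qquad \bs\zeta=y\bs a,\qquad \bs w'=y\,(x\one+\bs g)
\end{equation}
is a solution of \eqref{eq_normal}.

Let $F_m$ consist of the coordinates of $y\bs v$ and of $\bs g$, and let $F_j=\varnothing$ for $j<m$.
The coordinates of $\bs\xi$ lie in $D(\F;y,\bs s)$, and those of $\bs\zeta$ and $\bs w'$ lie in $yD(\F;y,\bs s)$.
Thus \eqref{eq_solution} is a solution in $C$ for a Zariski dense set of points $(y,\bs s)$.
The coordinates of $\bs w'$ are nonconstant polynomials, so we obtain infinitely many solutions.

Finally, let $k=1$.
We must check that the image of \eqref{eq_solution} is Zariski dense in the graph of $\bs\Phi$.
As $\Lambda\neq0$, the polynomial $\Lambda\bs\xi+\bs\rho(\bs\zeta)$ is nonzero.
Take any rational point $(\bs\xi,\bs\zeta)$ at which its value $y$ is not zero, and put $x=0$ and $\bs a=\bs\zeta/y$.
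Then $y\bs v=\Lambda^+\Lambda\bs\xi+y\sum_lb_l\bs e_l$.
Since $\bs\xi-\Lambda^+\Lambda\bs\xi\in\ker\Lambda$, we can choose $\bs b$ so that $y\bs v=\bs\xi$.
So the image contains the part of the graph lying over the complement of a hypersurface, and is Zariski dense.
\end{proof}

\begin{example}
Every finite coloring of $\N$ has five distinct numbers of one color of the form
$$x_1,\quad x_2,\quad x_3,\quad x_1^2-x_3^2,\quad 2(x_2^2-x_3^2).$$
Indeed, for $x_1=s_0+y/2$, $x_2=s_0+y/4$ and $x_3=s_0$, the last two numbers are $y(s_0+y/4)$ and $y(s_0+y/8)$.
Here the dilated line contains two different shifts by polynomials in $y$ itself.
\end{example}

It remains to show that a block is necessary.
The colorings below are of the kind used in \cite{DNLB} and \cite{BLM}.

\begin{proof}[Proof of Theorem \ref{thm_criterion}]
If there is a block, the system is partition regular by Theorems \ref{thm_main} and \ref{thm_sufficient}.
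Suppose that there is none, and write $\|\cdot\|$ for the maximum norm.
By continuity there is $\varepsilon\in(0,1/2)$ such that $\|\bs Q\|\geq\varepsilon$ within distance $\varepsilon$ of each $\one_I$, and $\|B\,\cdot\|\geq\varepsilon$ within distance $\varepsilon$ of each $\one_J$, where $I$ and $J$ are nonempty.

Choose $\theta>1$ and $L\in\N$ with $\theta^{-1}\geq1-\varepsilon$ and $\theta^{1-L}\le\varepsilon$.
Give $1$ a color of its own, and color $n\geq2$ by the pair
$$\big(\lfloor\log_\theta n\rfloor\bmod L,\ \ \lfloor\log_{3/2}\log n\rfloor\bmod 3\big).$$
If $n\le n'$ have the same color, then either $n/n'\geq1-\varepsilon$ or $n/n'\le\varepsilon$.

Let $(\bs x,\bs w)$ be a monochromatic solution, and put $X=\|\bs x\|$ and $Z=\|\bs w\|$.
By the last remark, $\bs x/X$ is within $\varepsilon$ of some $\one_I$, and $\bs w/Z$ is within $\varepsilon$ of some $\one_J$, with $I$ and $J$ nonempty.
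Hence, for a constant $K$ depending only on the system,
$$\varepsilon X^2\le\|\bs Q(\bs x)\|\le KX^2\qquad\text{and}\qquad \varepsilon Z\le\|B\bs w\|\le KZ.$$
Since $\bs Q(\bs x)=B\bs w$, we get $(\varepsilon/K)X^2\le Z\le(K/\varepsilon)X^2$.
If $X$ is large, this gives $X^{3/2}\le Z\le X^{9/4}$, that is,
$$1\le\log_{3/2}\log Z-\log_{3/2}\log X\le2.$$
Then $X$ and $Z$ differ in the second component of their color, which is impossible because both are coordinates of the solution.
So $X$ is bounded, and therefore so is $Z$.
The coloring has only finitely many monochromatic solutions.
\end{proof}

For $k\geq2$, the solutions \eqref{eq_solution} satisfy $k-1$ additional relations, because all coordinates of $\Lambda\bs\xi+\bs\rho(\bs\zeta)$ are equal.
We do not know whether this can be avoided.

\begin{problem}
Let $k\geq2$, and suppose that \eqref{eq_system} has a nonsingular quadratic block.
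Does every finite coloring of $\N$ admit a Zariski dense set of monochromatic solutions?
\end{problem}

Our method does not give counts of monochromatic solutions like those in \cite{Prendiville}.
It also leaves untouched equations such as $x_1^2-x_2^2+x_1-x_2=w$, in which the variables of the quadratic block occur linearly as well.
Some equations of that type are treated in \cite{BLM}.

\end{document}
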